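\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}
\newcommand{\F}{\mathbb{F}_q}
\newcommand{\G}{\mathcal{G}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\br}{\overline{\rho}}
\newcommand{\bs}{\overline{\sigma}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\lm}{\operatorname{lm}}
\newcommand{\rk}{\operatorname{rank}}

\title{Feng-Rao list decoding of primary codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Geil, Matsumoto and Ruano decode a primary code up to half the Feng-Rao bound obtained from well-behaving pairs. We improve on this in three ways, each time with a polynomial time algorithm. First, any linear code can be decoded up to half the stronger bounds obtained from one-way well-behaving pairs and from the refinement of Geil and Martin. Second, any linear code whose well-behaving pairs refer to a single basis can be list decoded up to the Sudan radius of its Feng-Rao bound. This covers all primary order domain codes. Third, multivariate polynomial codes on arbitrary point sets can be list decoded up to the Johnson radius of their lexicographic Feng-Rao bound, in any number of variables and over any finite field. This covers hyperbolic codes and weighted Reed-Muller codes on Cartesian products, and it answers a question of Kim and Kopparty on Reed-Muller codes over product sets.
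\end{abstract}

\section{Introduction}

The Feng-Rao bound for dual codes comes with a majority voting algorithm that corrects errors up to half the bound \cite{FR,Du}. Andersen and Geil \cite{AG} found a corresponding bound for primary codes. Geil, Matsumoto and Ruano \cite{GMR} proved that the two bounds are equivalent. They deduced that a primary code can be decoded from $(\delta-1)/2$ errors, where $\delta$ is the bound computed from well-behaving pairs. Their leading application is to multivariate polynomial codes on Cartesian products.

This leaves two gaps. The first is that well-behaving pairs give the weakest form of the bound. One-way well-behaving pairs \cite{GT}, the advisory bound \cite{SDG} and the refinements of Geil and Martin \cite{GM1,GM2} can give larger values, and we know of no general decoder for them.

The second gap is wider. A code of length $n$ and minimum distance at least $\delta$ has only polynomially many words in a ball of radius less than $n-\sqrt{n(n-\delta)}$. This is the Johnson radius, and it has a slightly larger $q$-ary form. For Reed-Solomon codes, Sudan's algorithm \cite{Su} finds these words up to roughly $n-\sqrt{2n(n-\delta)}$. The Guruswami-Sudan algorithm \cite{GS} reaches the Johnson radius, and does so also for algebraic geometric codes when $\delta$ is the Goppa bound. Reed-Solomon codes over prime fields have recently been decoded up to capacity \cite{BCPZZ,Je}. In small characteristic, however, lists can be superpolynomial close to the Johnson radius \cite{BKR}.

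Much less is known for the codes of \cite{GMR}. The interpolation decoders of \cite{GeMa,GeTh} must control the zeros of an auxiliary function of high degree, and their radius is not determined by $n$ and $\delta$. For polynomials of degree $d$ on a product set $S^m$, interpolation corrects a fraction $1-(d/|S|)^{1/(m+1)}$ of errors, which deteriorates with $m$. Pellikaan and Wu \cite{PW} reach the Johnson radius when $S$ is the whole field. For arbitrary $S$, Kim and Kopparty \cite{KK} reach half the minimum distance and ask for the Johnson radius. Power error locating pairs \cite{CP,Pa} pass half the distance by linear algebra, but they need information on powers of the code and can fail on some errors. The voting list decoder of \cite{MRG} has no polynomial bound on its number of branches.

We prove the following.
\begin{itemize}
\item Every linear code can be decoded up to half the Geil-Martin bound for primary codes (Theorem~\ref{thA}).
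\item Let $\delta$ be the Feng-Rao bound from well-behaving pairs of a single basis. For every $\ell\geq1$ the code can be list decoded, with at most $\ell$ words in the list, from
\[
t<\frac{\ell n}{\ell+1}-\frac{\ell(n-\delta)}{2}
\]
errors (Theorem~\ref{thB}). This is Sudan's radius, and $\ell=1$ gives the radius of \cite{GMR}.
\item Multivariate polynomial codes on arbitrary point sets can be list decoded up to the $q$-ary Johnson radius of a bound that dominates all the Feng-Rao bounds for the lexicographic ordering (Theorem~\ref{thC}). For the alphabet-free Johnson radius the running time is polynomial in $\log q$ (Theorem~\ref{thD}).
\end{itemize}
The natural common strengthening would be to reach the Johnson radius for every linear code with well-behaving pairs. We have neither proved nor disproved that this is possible. We have also made no attempt to lower the degrees of the running times.

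All our algorithms determine the message one coefficient at a time, as in \cite{FR,RR,KK}. The main difficulty in list decoding is to keep the number of partial messages bounded. For general codes we do this with an inequality for the votes. For polynomial codes we pass soft information between Reed-Solomon decoders, an idea from \cite{GS2,KV}, and we turn the Euclidean proof of the Johnson bound into a pruning procedure. That proof is used algorithmically in a different way in \cite{JST}.

Section~\ref{s2} recalls the bounds. Sections~\ref{s3} and~\ref{s4} treat general linear codes. Section~\ref{s5} introduces the polynomial codes, Section~\ref{s6} decodes them, and Section~\ref{s7} deals with large fields.

\section{The bounds for general linear codes}\label{s2}

Let $\G=\{g_1,\dots,g_n\}$ and $\U=\{u_1,\dots,u_n\}$ be bases of $\F^n$. Write $L_l$ for the span of $g_1,\dots,g_l$, with $L_0=\{0\}$, and let $\br(x)$ be the least $l$ with $x\in L_l$. For non-empty $I\subseteq\{1,\dots,n\}$ the primary code $C(\G,I)$ is the span of the $g_i$ with $i\in I$. The componentwise product is denoted by $*$. Powers $y^k$ refer to this product, and $y^0$ is the all-one word.

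\begin{definition}
A pair $(i,j)$ is \emph{well-behaving} (WB) if $\br(g_{i'}*u_{j'})<\br(g_i*u_j)$ for all $(i',j')\neq(i,j)$ with $i'\leq i$ and $j'\leq j$. Given a set $J\ni i$, the pair is \emph{strongly one-way well-behaving with respect to $J$} if $\br(g_{i'}*u_j)<\br(g_i*u_j)$ for all $i'\in J\setminus\{i\}$. It is \emph{one-way well-behaving} (OWB) if this holds for $J=\{1,\dots,i\}$.
\end{definition}

\begin{definition}
Let $\bs^{\rm WB}(i)$ be the number of non-zero values $\br(g_i*u_j)$ with $(i,j)$ WB, and define $\bs^{\rm OWB}(i)$ likewise. Let $\Lambda(i,J)$ be the set of non-zero values $\br(g_i*u_j)$ with $(i,j)$ strongly one-way well-behaving with respect to $J$. For $0\leq v<i$ put $J_s=\{1,\dots,i-s\}\cup\{i\}$ and
\[
\Lambda_s=\Lambda(i,J_s)\cup\Lambda(i-s,J_s)\quad(1\leq s\leq v),\qquad \Lambda_{v+1}=\Lambda(i,J_{v+1}).
\]
The \emph{Geil-Martin bound} \cite{GM2} is $\bs^{\rm GM}(i)=\max_v\min_{1\leq s\leq v+1}\#\Lambda_s$.
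\end{definition}

The choice $v=0$ gives the OWB bound, so $\bs^{\rm WB}\leq\bs^{\rm OWB}\leq\bs^{\rm GM}$. Both inequalities can be strict \cite{GM1,GM2}. It is convenient to express the bounds by triangular matrices.

\begin{lemma}\label{tri}
Fix $i,v,s$ as above and let $\delta\leq\#\Lambda_s$. One can compute a linear map $M$ from $\F^n$ to the $\delta\times\delta$ matrices with the following properties.
\begin{enumerate}
\item $\rk M(x)\leq w_H(x)$ for all $x$.
\item If $c=\sum_{u\in J_s}\lambda_ug_u$, then $M(c)_{ab}=0$ for $a+b\leq\delta$. Each entry with $a+b=\delta+1$ is a known non-zero multiple of $\lambda_i$ or of $\lambda_{i-s}$. For $s=v+1$ only $\lambda_i$ occurs.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $l_1>\dots>l_\delta$ in $\Lambda_s$, and let $u_{j_a}$ be a multiplier that produces $l_a$. Let $M(x)_{ab}$ be the coefficient of $g_{l_a}$ in $x*u_{j_{\delta+1-b}}$. A word of weight one gives a matrix of rank at most one, which proves the first claim. For $c$ as in the second claim, $c*u_{j_a}$ lies in $L_{l_a}$, and only one index of $J_s$, namely $i$ or $i-s$, contributes to its $g_{l_a}$-coefficient.
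\end{proof}

If $\br(c)=i$, take the least $s\leq v$ with $\lambda_{i-s}\neq0$, or $s=v+1$ if there is none. Then $M(c)$ is non-singular. This recovers the bound
\begin{equation}\label{wt}
w_H(c)\geq\bs^{\rm GM}(i)\qquad\text{whenever }\br(c)=i.
\end{equation}

\section{Decoding up to half the improved bounds}\label{s3}

The next lemma is the voting argument of \cite{FR,Du}, stated for an arbitrary matrix.

\begin{lemma}\label{vote}
Let $S$ be a $\delta\times\delta$ matrix of rank less than $\delta/2$. From the entries with $a+b\leq\delta$ one can, in $O(\delta^3)$ operations, predict some of the entries with $a+b=\delta+1$ so that more predictions are right than wrong.
\end{lemma}
\begin{proof}
Let $S(a,b)$ be the upper left $a\times b$ submatrix. Adding multiples of rows to later rows, and of columns to later columns, preserves the rank of every $S(a,b)$. These operations reduce $S$ to a matrix with $\rk S$ non-zero entries, no two in a row or column. Call their positions pivots. The pivots with $a+b\leq\delta$ are found by elimination on the known entries. Say there are $d$ of them.

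At least $\delta-2d$ positions $(a,b)$ with $a+b=\delta+1$ share neither a row nor a column with these pivots. For such a position, $S(a-1,b-1)$, $S(a-1,b)$ and $S(a,b-1)$ have the same rank. Exactly one value of $S_{ab}$ gives $S(a,b)$ this rank too, and we predict that value. A wrong prediction is a pivot, so the number $w$ of wrong predictions is at most $\rk S-d$. The number of right ones is at least $\delta-2d-w\geq\delta-2\rk S+w>w$.
\end{proof}

\begin{theorem}\label{thA}
Let $\delta=\min_{i\in I}\bs^{\rm GM}(i)$. Then $C(\G,I)$ can be decoded from $(\delta-1)/2$ errors in $O(n^5)$ field operations. With $\bs^{\rm OWB}$ in place of $\bs^{\rm GM}$, $O(n^4)$ operations suffice.
\end{theorem}
\begin{proof}
Let $r=c+e$ with $w_H(e)<\delta/2$. We find the coefficients $\lambda_i$ of $c$ in decreasing order of $i\in I$, and we subtract each term that is found from both $c$ and $r$. Fix $i$ and an optimal $v$. We run through $s=1,2,\dots$, maintaining that $c$ involves only indices in $J_s$. This holds for $s=1$.

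Take $M$ from Lemma~\ref{tri}. The entries of $M(e)$ with $a+b\leq\delta$ equal those of $M(r)$, so Lemma~\ref{vote} applies to $M(e)$. Each prediction is a vote for a value of $\lambda_i$ or of $\lambda_{i-s}$. If $s=v+1$, the majority gives $\lambda_i$.

Suppose $s\leq v$. For each of the two unknowns choose a most popular value. Its \emph{margin} is the number of votes for that value minus the number of other votes on the same unknown. Let $D_1$ and $D_2$ be the numbers of right minus wrong votes on the two unknowns, so that $D_1+D_2>0$. If the value chosen for the first unknown is wrong, its margin is at most $-D_1<D_2$, while the margin of the second is at least $D_2$. The same holds with the roles exchanged. Hence a value with largest margin is right. If it is the value of $\lambda_i$, we are done with $i$. Otherwise we subtract $\lambda_{i-s}g_{i-s}$ and pass to $s+1$.

Each step costs $O(n^3)$ operations. There are at most $n^2$ steps, and at most $n$ if $v=0$ throughout.
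\end{proof}

\begin{remark}
By the equivalence proved in \cite{GMR}, the theorem also decodes dual codes up to half their OWB bound. The advisory bound, in the form given in \cite{GM1}, supplies a triangular matrix of syndromes in which every diagonal entry determines the first unknown syndrome. So Lemma~\ref{vote} reaches half of that bound as well.
\end{remark}

\section{List decoding of general linear codes}\label{s4}

In this section $\U=\G$. This is the setting of \cite{AG}, and it includes all primary order domain codes. Put
\[
\delta=\min_{i\in I}\bs^{\rm WB}(i),\qquad a=n-\delta,\qquad \rho(i,j)=\max\{\br(g_{i'}*g_{j'})\mid i'\leq i,\ j'\leq j\},
\]
with $\rho(i,j)=0$ if $ij=0$. A pair $(i,j)$ is WB precisely when $\rho(i,j)$ exceeds both $\rho(i-1,j)$ and $\rho(i,j-1)$.

We need a substitute for the operation of adding the degree of $g_i$. Define a map $\Phi_i$ from the real interval $(0,n+1)$ to itself by
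\[
\Phi_i(x)=\begin{cases}\rho(i,x)&\text{if $x$ is an integer and $(i,x)$ is WB,}\\[2pt]
\rho(i,\lfloor x\rfloor)+\dfrac{x}{n+1}&\text{otherwise.}\end{cases}
\]
Its $k$th iterate is written $\Phi_i^k$.

\begin{lemma}\label{phi}
\begin{enumerate}
\item $\Phi_i$ is strictly increasing, and $\Phi_i(x)$ is an integer only in the first case of the definition.
\item If $i'<i$, then $\Phi_{i'}(x)\leq\Phi_i(x)$, with strict inequality if $\Phi_i(x)$ is an integer.
\item Let $c\in L_i$ have $g_i$-coefficient $\lambda$, and let $\omega=\Phi_i^k(j)$ with $j$ an integer. Then $c^k*g_j\in L_{\lfloor\omega\rfloor}$. If $\omega$ is an integer, then $c^k*g_j\equiv\gamma\lambda^kg_\omega$ modulo $L_{\omega-1}$, where $\gamma\neq0$ does not depend on $c$.
\end{enumerate}
\end{lemma}
\begin{proof}
Note that $\lfloor\Phi_i(x)\rfloor=\rho(i,\lfloor x\rfloor)$. Let $x<x'$. If $x'$ is an integer and $(i,x')$ is WB, then $\Phi_i(x)<\rho(i,x'-1)+1\leq\Phi_i(x')$. Otherwise $\Phi_i(x')$ has integer part at least that of $\Phi_i(x)$ and a larger fractional part. This proves 1. The same two cases prove 2, using $\rho(i-1,x)<\rho(i,x)$ for WB pairs.

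For 3, we always have $c*L_j\subseteq L_{\rho(i,j)}$. If $(i,j)$ is WB, then $c*L_{j-1}\subseteq L_{\rho(i,j)-1}$, and $c*g_j\equiv\lambda g_i*g_j$ modulo that space. Now use induction on $k$.
\end{proof}

Fix $\ell\geq1$. A \emph{term} is a pair $(k,j)$ with $0\leq k\leq\ell$ and $1\leq j\leq n$. Its \emph{$i$-degree} is $\Phi_i^k(j)$. Terms of equal degree have different $k$. We order the terms by $i$-degree and break ties in two ways: in $\prec_i^+$ the term with larger $k$ is larger, and in $\prec_i^-$ it is smaller.

Given a word $y$ and one of these orderings, call $(k,j)$ \emph{standard} if $y^k*g_j$ is not in the span of the words $y^{k'}*g_{j'}$ of the smaller terms. There are exactly $n$ standard terms. Let $\st_h(y,\prec)$ be the number of those with $k<h$.

\begin{lemma}\label{walk}
If $i'<i$, then $\st_h(y,\prec_{i'}^+)\leq\st_h(y,\prec_i^-)$.
\end{lemma}
\begin{proof}
The two orderings agree on terms with the same $k$. Let $k>k'$ and suppose that $(k,j)$ is above $(k',j')$ in $\prec_{i'}^+$. Then $\Phi_{i'}^{k-k'}(j)\geq j'$, and Lemma~\ref{phi} gives $\Phi_i^{k-k'}(j)>j'$. So $(k,j)$ is above $(k',j')$ in $\prec_i^-$ too.

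We can therefore pass from $\prec_i^-$ to $\prec_{i'}^+$ by swapping adjacent terms, always moving the one with larger $k$ down. A swap affects the status of no other term and preserves the number of standard terms. The term that moves down stays standard if it was. Hence no swap increases $\st_h$.
\end{proof}

\begin{lemma}\label{split}
Let $i\in I$, let $\lambda_1,\dots,\lambda_b\in\F$ be distinct, and let $h_1,\dots,h_b$ be positive integers with sum $h\leq\ell+1$. Then
\[
\sum_{s=1}^b\st_{h_s}(y-\lambda_sg_i,\prec_i^-)\leq\st_h(y,\prec_i^+)+a\left(\binom h2-\sum_{s=1}^b\binom{h_s}2\right).
\]
\end{lemma}
\begin{proof}
Write $\Phi=\Phi_i$. We compare the two sides one degree $\omega$ at a time. Let $Z_{\leq\omega}$ and $Z_{<\omega}$ be spanned by the words $y^k*g_j$ of the terms with the indicated degrees. By the binomial formula and Lemma~\ref{phi}, these spaces do not change when $y$ is replaced by $y-\lambda g_i$.

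Let $(K,J)$ be the term of degree $\omega$ with $K$ largest. The terms of degree $\omega$ are the pairs $(k,\Phi^{K-k}(J))$ with $k\leq K$ and integer second entry. Let $E$ be the space of polynomials in $Y$ of degree at most $K$, and define a linear map
\[
\psi:E\to Z_{\leq\omega}/Z_{<\omega},\qquad \psi(Y^k)=y^k*g_i^{K-k}*g_J.
\]
By Lemma~\ref{phi}, $\psi(Y^k)$ is a non-zero multiple of the class of $y^k*g_j$ if $j=\Phi^{K-k}(J)$ is an integer, and it is zero otherwise. The same holds for $\psi((Y-\lambda)^k)$ with $y-\lambda g_i$ in place of $y$.

Let $E'\subseteq E$ consist of the polynomials of degree less than $h$, and let $E_s\subseteq E$ consist of the multiples of $(Y-\lambda_s)^{h_s}$. Then degree $\omega$ contributes $\dim\psi(E')$ to $\st_h(y,\prec_i^+)$, and $\dim\psi(E)/\psi(E_s)$ to $\st_{h_s}(y-\lambda_sg_i,\prec_i^-)$. The natural map $E'\to\bigoplus_sE/E_s$ is injective, so its cokernel has dimension
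\[
x_K=\sum_s\min(h_s,K+1)-\min(h,K+1)\geq0.
\]
The cokernel of the induced map $\psi(E')\to\bigoplus_s\psi(E)/\psi(E_s)$ is a quotient of it. Thus in degree $\omega$ the left side of the lemma exceeds the contribution to $\st_h(y,\prec_i^+)$ by at most $x_K$.

If $x_K>0$, then $K+1<h\leq\ell+1$. By maximality of $K$, the integer $J$ is then not in $\Phi(\{1,\dots,n\})$. There are $n-\bs^{\rm WB}(i)\leq a$ such integers, and $(K,J)$ determines $\omega$. So the total excess is at most $a\sum_{K\geq0}x_K$. Finally, $\sum_{K\geq0}(h-\min(h,K+1))=\binom h2$, and similarly for each $h_s$.
\end{proof}

Let $r$ be the received word. A \emph{prefix at} $i\in I$ is a word $\pi=\sum_{u\in I,\,u\geq i}\lambda_ug_u$. Its \emph{score} is $\st_1(r-\pi,\prec_i^-)$.

\begin{proposition}\label{pack}
\begin{enumerate}
\item If a word in $\pi+L_{i-1}$ agrees with $r$ in $\alpha$ positions, then $\pi$ has score at least $\alpha$.
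\item The scores of $\ell+1$ distinct prefixes at $i$ sum to at most $n+a\binom{\ell+1}2$.
\end{enumerate}
\end{proposition}
\begin{proof}
For 1, let $A$ be the agreement set. On $A$ the word $y=r-\pi$ equals some $c\in L_{i-1}$. A term $(k,j)$ below $(0,l)$ in $\prec_i^-$ has degree less than $l$, or has degree $l$ and $k>0$. In both cases $c^k*g_j\in L_{l-1}$ by Lemma~\ref{phi}. So if $(0,l)$ is not standard, then $g_l|_A\in L_{l-1}|_A$. Since the $g_l|_A$ span $\F^A$, at least $\#A$ terms $(0,l)$ are standard.

For 2, we prove the following by induction on $i_1\in I$, $i_1\geq i$. If $h\leq\ell+1$ distinct prefixes at $i$ have the same part $\pi_0$ with indices above $i_1$, then their scores sum to at most
\[
\st_h(r-\pi_0,\prec_{i_1}^+)+a\binom h2.
\]
Divide the prefixes into classes of sizes $h_s$ according to their $g_{i_1}$-coefficient $\lambda_s$. The scores in class $s$ sum to at most
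\[
\st_{h_s}(r-\pi_0-\lambda_sg_{i_1},\prec_{i_1}^-)+a\binom{h_s}2.
\]
For $i_1=i$ this is the definition of the score, as $h_s=1$. For $i_1>i$ it follows from the induction hypothesis at the next smaller element of $I$ and Lemma~\ref{walk}. Lemma~\ref{split} completes the induction. Now take $i_1=\max I$ and use $\st_{\ell+1}=n$.
\end{proof}

\begin{theorem}\label{thB}
Let $\U=\G$, let $\delta=\min_{i\in I}\bs^{\rm WB}(i)$, and suppose that
\[
t<\frac{\ell n}{\ell+1}-\frac{\ell(n-\delta)}{2}.
\]
Then at most $\ell$ words of $C(\G,I)$ lie within distance $t$ of any word $r$. They can be found deterministically in time polynomial in $n$, $\ell$ and $q$.
\end{theorem}
\begin{proof}
Run through $I$ in decreasing order. Extend each surviving prefix in all $q$ ways, compute the scores by Gaussian elimination, and keep the prefixes of score at least $n-t$. By Proposition~\ref{pack}, no prefix of a word within distance $t$ is lost. The hypothesis says that $(\ell+1)(n-t)>n+a\binom{\ell+1}2$, so at most $\ell$ prefixes survive each step. The last survivors are codewords, and we test them against $r$.
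\end{proof}

\begin{example}
The choice $\ell=2$ gives a larger radius than $\delta/2$ as soon as $\delta>2n/3$. For $\delta=0.9n$, the choice $\ell=3$ raises the radius from $0.45n$ to $0.6n$. For order domain codes these figures depend only on the order bound. Neither the genus nor the transcendence degree enters.
\end{example}

\section{Multivariate polynomial codes}\label{s5}

Let $P\subseteq\F^m$ be any set of $n$ points. We use the lexicographic ordering with $X_1\prec\dots\prec X_m$, and $\lm$ denotes the leading monomial.

A \emph{node} of depth $d$ is a tuple $v\in\F^d$ that begins some point of $P$. Let $P_v$ be the set of points beginning with $v$, and put $n_v=\#P_v$. The \emph{children} of $v$ are the nodes $vx$ with $x\in\F$. The root is the empty tuple, the leaves are the points, and all nodes of depth less than $m$ are called inner. A polynomial in $X_{d+1},\dots,X_m$ is a function on $P_v$.

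\begin{definition}
For a leaf $v$ put $\sigma_v(1)=1$. Let $v$ have depth $d<m$ and let $M=X_{d+1}^kM'$, where $M'$ is a monomial in $X_{d+2},\dots,X_m$. List the numbers $\sigma_{vx}(M')$ for all children, delete the $k$ largest (all of them if there are at most $k$), and let $\sigma_v(M)$ be the sum of the rest. At the root we write $\sigma(M)$.
\end{definition}

\begin{proposition}\label{exact}
The least number of non-zeros on $P_v$ of a polynomial with leading monomial $M$ is $\sigma_v(M)$.
\end{proposition}
\begin{proof}
We use induction from the leaves. Let $\lm F=X_{d+1}^kM'$. The coefficient of $M'$ in $F$ is a polynomial of degree $k$ in $X_{d+1}$. Hence
\begin{equation}\label{fibre}
\lm F(x,\cdot)=M'\quad\text{for all but at most $k$ children $vx$,}
\end{equation}
which gives the lower bound. Conversely, let $F_x$ be monic with leading monomial $M'$ and optimal on $P_{vx}$. Let $p$ be monic of degree $k$ and vanish at the deleted children, and let $\ell_x$ be the Lagrange polynomials of the children. Then $p(X_{d+1})M'+\sum_x\ell_x(X_{d+1})p(x)(F_x-M')$ has leading monomial $M$ and restricts to $p(x)F_x$ on $P_{vx}$.
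\end{proof}

Let $F_1,\dots,F_k$ have distinct leading monomials, and let $C$ be the code spanned by their evaluations on $P$. We put
\begin{equation}\label{delta}
\delta=\min_i\sigma(\lm F_i)
\end{equation}
and assume $\delta\geq1$. By Proposition~\ref{exact}, $C$ has minimum distance at least $\delta$.

\begin{remark}\label{compare}
Let $M_1\prec\dots\prec M_n$ be the monomials that are not leading monomials of polynomials vanishing on $P$, and let $\G$ consist of their evaluations. A polynomial with leading monomial $M_i$ evaluates to a word with $\br=i$. So \eqref{wt} and Proposition~\ref{exact} give $\sigma(M_i)\geq\bs^{\rm GM}(i)$, for every choice of $\U$.

For $P=S_1\times\dots\times S_m$ and exponents $e_d<\#S_d$ we have
\[
\sigma(X_1^{e_1}\cdots X_m^{e_m})=\prod_{d=1}^m(\#S_d-e_d).
\]
This is the order bound for every monomial ordering. Thus, for codes spanned by monomials on a Cartesian product, \eqref{delta} is the designed distance of \cite{GMR}, and the choice of the lexicographic ordering is no restriction.
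\end{remark}

\section{Decoding up to the Johnson radius}\label{s6}

The only decoder we use is the weighted Guruswami-Sudan algorithm \cite{GS,KV}. Let $X\subseteq\F$, let $k\geq1$, and let non-negative integer multiplicities $s(x,\lambda)$ be given on $X\times\F$. The algorithm finds all $f$ of degree at most $k$ with
\[
\sum_xs(x,f(x))>\sqrt{k\sum s(s+1)}.
\]
It runs in time polynomial in $k$, $\sum s$ and $q$. With randomized root finding, the expected time is polynomial in $k$, $\sum s$ and $\log q$.

\begin{lemma}\label{gs}
Let $k\geq0$ and $\varepsilon>0$, and let $z\geq0$ be a rational-valued function on $X\times\F$, given by its non-zero values. There are at most $\#X/\varepsilon$ polynomials $f$ of degree at most $k$ with $\sum_xz(x,f(x))>\sqrt{(k+\varepsilon)\sum z^2}$. They can be found in time polynomial in the input size, $k$, $1/\varepsilon$ and $q$. In expected time, $q$ can be replaced by $\log q$.
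\end{lemma}
\begin{proof}
Suppose $R\geq1$ polynomials qualify. The sum of the indicator functions of their graphs has squared norm at most $R\,\#X+R^2k$. The Cauchy-Schwarz inequality gives $R^2(k+\varepsilon)<R\,\#X+R^2k$, which is the bound.

Finding them is trivial if $k=0$ or $z=0$. Otherwise scale $z$ so that $\sum z^2=T^2$, and put $s=\lfloor z\rfloor$. Let $Z$ be the size of the support of $z$. A qualifying $f$ has $\sum_xs(x,f(x))>T\sqrt{k+\varepsilon}-\#X$, while $\sum s(s+1)\leq T^2+T\sqrt Z$. So a polynomially bounded $T$ suffices.
\end{proof}

The next lemma treats several cosets of a Reed-Solomon code at once. It computes upper bounds for their best scores that satisfy the Johnson inequality, although the best scores themselves may be out of reach.

Let $e\geq0$. Let $w_x$, $x\in X$, be non-negative integers whose maximum $w^*$ is either zero or attained at least $e+1$ times. For functions on $X\times\F$ put
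\[
\langle\alpha,\beta\rangle=\sum_xw_x\sum_\lambda\alpha(x,\lambda)\beta(x,\lambda),\qquad\|\alpha\|^2=\langle\alpha,\alpha\rangle.
\]
Let $\chi_f$ be the indicator function of the graph of $f$. Consider finitely many distinct polynomials $p$ without terms of degree less than $e$, with positive rational masses $\mu(p)$. Let $\kappa(p,p')$ be the sum of the $\deg(p-p')$ largest $w_x$, and the sum of all $w_x$ if $p=p'$ or $\deg(p-p')>\#X$. Then, for $f,f'$ of degree less than $e$,
\begin{equation}\label{kappa}
\langle\chi_{p+f},\chi_{p'+f'}\rangle\leq\kappa(p,p')\qquad\text{and}\qquad ew^*\leq\kappa(p,p').
\end{equation}

\begin{lemma}\label{cosets}
Given a rational-valued $\nu$ on $X\times\F$, one can compute in polynomial time numbers $b(p)\geq\max_{\deg f<e}\langle\nu,\chi_{p+f}\rangle$ such that
\[
2\sum_p\mu(p)b(p)\leq\|\nu\|^2+\sum_{p,p'}\mu(p)\mu(p')\kappa(p,p').
\]
\end{lemma}
\begin{proof}
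Call $p$ \emph{solved} if we know a maximizer $f_p$, and in that case let $b(p)$ be the maximum. If $e=0$ or $w^*=0$, every $p$ is solved from the start. Otherwise we start with none solved. Put
\[
u=\sum_{p\text{ solved}}\mu(p)\chi_{p+f_p},\qquad z=\nu-u,
\]
and let $\eta$ be the total mass of the unsolved $p$. If $\eta=0$, the claim follows from $2\langle\nu,u\rangle\leq\|\nu\|^2+\|u\|^2$ and \eqref{kappa}. If $\eta>0$, put
\[
\tau=\frac{\|z\|^2+ew^*\eta^2}{2\eta}\geq\sqrt{ew^*}\,\|z\|,\qquad b(p)=\tau+\sum_{p'\text{ solved}}\mu(p')\kappa(p,p')\quad(p\text{ unsolved}).
\]

For each unsolved $p$, list all $f$ of degree less than $e$ with $\langle z,\chi_{p+f}\rangle>\tau$. This is done by Lemma~\ref{gs} with $k=e-1$, $\varepsilon=1$ and the weights $w_x\max\{z(x,\lambda+p(x)),0\}$, whose squares sum to at most $w^*\|z\|^2$. By \eqref{kappa}, every unlisted $f$ has $\langle\nu,\chi_{p+f}\rangle\leq b(p)$. So if some listed $f$ exceeds $b(p)$, the best listed $f$ is a maximizer. We then declare $p$ solved and recompute $u$, $z$, $\tau$ and $b$. This happens at most once for each $p$.

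When it no longer happens, all $b(p)$ are valid upper bounds. Using $2\langle\nu,u\rangle+\|z\|^2=\|\nu\|^2+\|u\|^2$, we get
\[
2\sum_p\mu(p)b(p)=\|\nu\|^2+\|u\|^2+ew^*\eta^2+2\sum_{p\text{ unsolved}}\ \sum_{p'\text{ solved}}\mu(p)\mu(p')\kappa(p,p').
\]
By \eqref{kappa}, $\|u\|^2$ is at most the part of $\sum\mu\mu\kappa$ with both polynomials solved, and $ew^*\eta^2$ is at most the part with both unsolved.
\end{proof}

We return to the code $C$ and fix a received word $r$. The decoder treats the $F_i$ in decreasing order of their leading monomials. Consider the stage of $F_i$, and write
\[
N=\lm F_i=X_1^{e_1}\cdots X_m^{e_m},\qquad N_d=X_{d+1}^{e_{d+1}}\cdots X_m^{e_m}.
\]
Let $\Pi$ be the current list of linear combinations of the $F_j$ already treated.

\begin{definition}
Let $v$ be a node of depth $d$. A \emph{symbol} at $v$ is a polynomial $h+\lambda N_d$, where $\lambda\in\F$ and $h$ is the sum of the terms above $N_d$ in $F(v,\cdot)$ for some $F\in\Pi$. For a symbol $s$, let $A_v(s)$ be the largest number of points of $P_v$ at which $r$ agrees with a polynomial of the form $s+(\text{terms below }N_d)$. Put
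\[
K_v(s,s)=n_v,\qquad K_v(s,s')=n_v-\sigma_v(\lm(s-s'))\quad(s\neq s'),
\]
and extend $K_v$ bilinearly to functions on the symbols.
\end{definition}

We maintain a table of integers $B_v(s)$ with $A_v(s)\leq B_v(s)\leq n_v$. At a leaf the symbols are constants, and we take $B_v=A_v$. At inner nodes we start with $B_v(s)=n_v$. For a non-negative function $\mu$ on the symbols at $v$, of total mass $\eta$, put
\[
\Psi_v(\mu)=2\sum_s\mu(s)B_v(s)-K_v(\mu,\mu)-n_v\left(1-\frac{(\eta-1)^2}{q}\right).
\]
The inequality $\Psi_v\leq0$ is a form of the Johnson bound. We show that any violation of it lets us improve the table.

\begin{lemma}\label{descent}
Given a rational $\mu$ with $\Psi_v(\mu)>0$, one can in polynomial time lower an entry of the table while keeping $B\geq A$ everywhere.
\end{lemma}
\begin{proof}
At a leaf, let $\mathbf 1$ be the indicator function of the received value. Then
\[
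\Psi_v(\mu)=\frac{(\eta-1)^2}{q}-\sum_s(\mu(s)-\mathbf 1(s))^2\leq0
\]
by the Cauchy-Schwarz inequality. So $v$ is an inner node. We shall either lower an entry at $v$, or find a child $vx$ and a function $\mu_x$ with $\Psi_{vx}(\mu_x)>0$. The process then ends after at most $m$ steps.

Let $v$ have depth $d$ and put $e=e_{d+1}$. Each symbol at $v$ can be written uniquely as
\[
s=H+p(X_{d+1})N_{d+1},
\]
where $H$ collects the terms whose part in $X_{d+2},\dots,X_m$ is above $N_{d+1}$. The polynomial $p$ has no terms of degree less than $e$. Put $T_x(\lambda)=B_{vx}(H(x,\cdot)+\lambda N_{d+1})$. Restricting to the children gives
\begin{equation}\label{rec}
A_v(s)\leq\max_{\deg f<e}\sum_xT_x((p+f)(x)).
\end{equation}
Let $w^*$ be the $(e+1)$th largest of the numbers $\sigma_{vx}(N_{d+1})$, or zero if there are at most $e$ children. Put $w_x=\min\{\sigma_{vx}(N_{d+1}),w^*\}$. We divide the support of $\mu$ into groups according to $H$.

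\emph{Within a group.} Let $\mu_H$ be the restriction of $\mu$ to one group, and let $\eta_H$ be its mass. For each child choose a number $\theta_x$ and a function $\nu_x\geq0$ on $\F$, of mass $\eta_H$, such that
\begin{equation}\label{water}
T_x(\lambda)\leq\theta_x+w_x\nu_x(\lambda),\quad\text{with equality if }\nu_x(\lambda)>0.
\end{equation}
If $w_x>0$, take $\nu_x=\max\{T_x-\theta_x,0\}/w_x$ with the $\theta_x$ that gives the right mass. If $w_x=0$, take $\theta_x=\max T_x$ and put all the mass on a maximizer.

Apply Lemma~\ref{cosets} to $\nu(x,\lambda)=\nu_x(\lambda)$ and the polynomials $p$ of the group. Put $\Theta=\sum_x\theta_x$. By \eqref{rec} and \eqref{water}, $A_v(s)\leq\Theta+b(p)$. If $\Theta+b(p)<B_v(s)$ for some $s$, we lower $B_v(s)$ to $\lfloor\Theta+b(p)\rfloor$ and stop. Otherwise Lemma~\ref{cosets} and the equality in \eqref{water} give
\begin{align}
2\sum_s\mu_H(s)B_v(s)-\sum_{p,p'}\mu(p)\mu(p')\kappa(p,p')&\leq2\eta_H\Theta+\|\nu\|^2\notag\\
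&=\sum_x\Big(2\sum_\lambda\nu_x(\lambda)T_x(\lambda)-w_x\sum_\lambda\nu_x(\lambda)^2\Big).\label{grp}
\end{align}
Regard $\nu_x$ as a function $\nu_x^H$ on the symbols $H(x,\cdot)+\lambda N_{d+1}$ at $vx$. Since $w_x\leq\sigma_{vx}(N_{d+1})$,
\[
K_{vx}(\nu_x^H,\nu_x^H)\leq(n_{vx}-w_x)\eta_H^2+w_x\sum_\lambda\nu_x(\lambda)^2.
\]
Deleting $e$ or more of the largest $\sigma_{vx}(N_{d+1})$ leaves only values with $\sigma_{vx}(N_{d+1})=w_x$. Hence $K_v(s,s')=n_v-\sum_xw_x+\kappa(p,p')$ for all $s,s'$ in the group. Combining these two facts with \eqref{grp} yields
\begin{equation}\label{within}
2\sum_s\mu_H(s)B_v(s)-K_v(\mu_H,\mu_H)\leq\sum_x\Big(2\sum_s\nu_x^H(s)B_{vx}(s)-K_{vx}(\nu_x^H,\nu_x^H)\Big).
\end{equation}

\emph{Between groups.} Let $H\neq H'$ and $\lm(H-H')=X_{d+1}^kM'$. Then $M'\succ N_{d+1}$, so this is the leading monomial of $s-s'$ for all $s$ and $s'$ in the two groups. By \eqref{fibre}, at all but $k$ children the kernel $K_{vx}$ equals $n_{vx}-\sigma_{vx}(M')$ on all the corresponding pairs of symbols. At the other children it is at most $n_{vx}$. The definition of $\sigma_v$ now gives
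\begin{equation}\label{between}
\sum_xK_{vx}(\nu_x^H,\nu_x^{H'})\leq K_v(\mu_H,\mu_{H'}).
\end{equation}

\emph{Conclusion.} Suppose no entry at $v$ was lowered. Put $\mu_x=\sum_H\nu_x^H$, which has the same mass as $\mu$. By \eqref{within}, \eqref{between} and $\sum_xn_{vx}=n_v$,
\[
\sum_x\Psi_{vx}(\mu_x)\geq\Psi_v(\mu)>0.
\]
So some child has $\Psi_{vx}(\mu_x)>0$, and we continue with that child alone. At each step a common denominator of the masses is multiplied by a divisor of $q!\,n!$. All numbers therefore have polynomial length.
\end{proof}

\begin{theorem}\label{thC}
Let $P\subseteq\F^m$ be any set of $n$ points, and let $C$ and $\delta$ be as in \eqref{delta}. Put $n'=(1-1/q)n$, and let $t$ be an integer with $0\leq t<n'$ and
\[
(n'-t)^2>n'(n'-\delta).
\]
Given $P$, $F_1,\dots,F_k$ and $r$, all words of $C$ within distance $t$ of $r$ can be found deterministically in time polynomial in the input size and $q$.
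\end{theorem}
\begin{proof}
Put $R=qn^2+1$. We start with $\Pi=\{0\}$ and keep $\#\Pi<R$. At the stage of $F_i$, the symbols at the root correspond bijectively to the extensions $F+\gamma F_i$ with $F\in\Pi$ and $\gamma\in\F$. The difference of two distinct symbols has leading monomial $\lm F_j$ for some $j$. So $K(s,s')\leq n-\delta$ at the root for $s\neq s'$.

Call a root symbol \emph{alive} if its table entry is at least $n-t$. If $R$ symbols are alive, spread the mass $\eta=n'/(n'-t)$ uniformly over them. At the root we then have
\begin{align*}
\Psi(\mu)&\geq2\eta(n-t)-\eta^2\Big(n-\delta+\frac\delta R\Big)-n+\frac{n(\eta-1)^2}{q}\\
&=\frac{n'}{(n'-t)^2}\Big((n'-t)^2-n'(n'-\delta)-\frac{n'\delta}{R}\Big).
\end{align*}
This is positive, because $(n'-t)^2-n'(n'-\delta)=t^2-2n't+n'\delta$ is a positive integer multiple of $1/q$. So Lemma~\ref{descent} lowers an entry.

The table has at most $nmqR$ entries at inner nodes, each between $0$ and $n$. After polynomially many repetitions, fewer than $R$ root symbols are therefore alive. The corresponding extensions form the new list $\Pi$. Since $B\geq A$, no initial part of a codeword within distance $t$ is discarded. After the last stage we test the members of $\Pi$ against $r$.
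\end{proof}

\begin{example}
The $[9,4,4]$ code over $\mathbb F_5$ decoded in \cite{GMR} is spanned by $1,X,Y,XY$ on $\{1,2,3\}^2$. Here $n'=7.2$ and the condition reads $t<2.4$. So two errors are handled instead of one.
\end{example}

\begin{example}
Consider the hyperbolic code on $\mathbb F_{16}^2$ spanned by the $X^iY^j$ with $(16-i)(16-j)\geq128$. The decoder of \cite{GMR} corrects $63$ errors. The smallest Reed-Muller code containing this code has degree $9$ and minimum distance $112$, so even its $16$-ary Johnson radius allows only $64$ errors. Theorem~\ref{thC} handles $76$.
\end{example}

\section{Large fields}\label{s7}

The table above has an entry for each field element. When $q$ is much larger than $n$, all but a few of these entries can be merged.

\begin{theorem}\label{thD}
Let $C$ and $\delta$ be as in \eqref{delta}, and let $t<n-\sqrt{n(n-\delta)}$ be a non-negative integer. All words of $C$ within distance $t$ of $r$ can be found in expected time polynomial in the input size and $\log q$.
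\end{theorem}
\begin{proof}
We modify the previous section in four places. Put $\varepsilon=1/(4n^2m)$.

\emph{The table.} For each $v$ and $h$ we store explicit entries $B_v(h+\lambda N_d)$ for some values $\lambda$. We also store one default entry, which bounds $A_v$ for all other $\lambda$ and is attached to a formal symbol $h+\star N_d$. Initially an inner node has only defaults, equal to $n_v$. A leaf has the explicit entry $1$ for the received value and the default $0$. Masses are placed on explicit and starred symbols only.

When forming $\lm(s-s')$, we treat $\star$ as different from every coefficient, including itself. In particular $K_v(s,s)=n_v-\sigma_v(N_d)$ for starred $s$. We then add to every value of $K_v$ the product of $\varepsilon$ and the number of inner nodes in the subtree rooted at $v$. The last term of $\Psi_v$ is replaced by $n_v$. At a leaf, $\Psi_v(\mu)\leq2\mu(r_v)-\mu(r_v)^2-1\leq0$.

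\emph{The choice of $\nu_x$.} We choose $\theta_x\geq T_x(\star)$ such that \eqref{water} holds for the explicit values. If their mass is less than $\eta_H$ at $\theta_x=T_x(\star)$, we put the remainder on $\star$. Then \eqref{water} holds on all of $\F$. The mass on $\star$ is omitted from $\|\nu\|^2$ and from the sums $\sum_\lambda\nu_x(\lambda)^2$. The equality in \eqref{grp} remains true, and so does the bound on $K_{vx}(\nu_x^H,\nu_x^H)$, up to the added constant.

\emph{Lemma~\ref{cosets}.} A polynomial $p$ whose coefficient of degree $e$ is $\star$ represents the coset obtained by letting all coefficients of degree at most $e$ vary. Such a $p$ is never declared solved. We replace $\kappa$ by $\kappa+\varepsilon$, and $ew^*$ by $ew^*+\varepsilon$ in $\tau$. For starred $p$ the list is computed by Lemma~\ref{gs} with $k=e$ and $\varepsilon/w^*$ in place of $\varepsilon$. It is empty if $w^*=0$.

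The inequality of Lemma~\ref{cosets} is proved as before, and the extra $\varepsilon$ is the one added to $K_v$ for the node $v$ itself. For starred $p$, the number $b(p)$ bounds every member of the coset, except those listed and those lying in a solved coset. Solved cosets have explicit entries already. Before lowering a default, we create explicit entries with the old default value for those coefficients of degree $e$ of listed polynomials that have none yet. Thus $B\geq A$ is preserved and Lemma~\ref{descent} holds.

Each default is lowered at most $n$ times, and each time at most $n^2/\varepsilon$ entries are created. So the table stays polynomial in size. This size also replaces $q$ in the bound on the denominators.

\emph{The root.} Put $\eta=n/(n-t)$. If a starred root symbol is alive, give it the mass $\eta$. Otherwise, if $2n^2$ explicit root symbols are alive, spread $\eta$ uniformly over them. There are at most $nm$ inner nodes, so in both cases $K(\mu,\mu)\leq\eta^2(n-\delta+3/(4n))$. Since $(n-t)^2\geq n(n-\delta)+1$, we get
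\[
\Psi(\mu)\geq\frac{n}{(n-t)^2}\Big((n-t)^2-n(n-\delta)-\frac34\Big)>0.
\]
Each stage therefore ends with fewer than $2n^2$ root symbols alive, all of them explicit. The rest of the proof of Theorem~\ref{thC} is unchanged.
\end{proof}

\begin{example}
Let $S\subseteq\F$ be arbitrary and let $d<\#S$. For the polynomials of total degree at most $d$ on $S^m$, Remark~\ref{compare} gives $\delta=(1-d/\#S)\,n$. Theorem~\ref{thD} list decodes this code from any fraction of errors less than $1-\sqrt{d/\#S}$, in expected time polynomial in $(\#S)^m$, $m$ and $\log q$. This answers the question of Kim and Kopparty \cite{KK}.
\end{example}

\begin{thebibliography}{99}\small
\bibitem{AG} H. E. Andersen, O. Geil, Evaluation codes from order domain theory, Finite Fields Appl. 14 (2008) 92--123.
\bibitem{BKR} E. Ben-Sasson, S. Kopparty, J. Radhakrishnan, Subspace polynomials and limits to list decoding of Reed-Solomon codes, IEEE Trans. Inform. Theory 56 (2010) 113--120.
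\bibitem{BCPZZ} J. Brakensiek, Y. Chen, A. Putterman, Z. Zhang, K. Z. Zheng, Algorithmic list decoding of Reed-Solomon codes up to capacity, arXiv:2609.08005.
\bibitem{CP} A. Couvreur, I. Panaccione, Power error locating pairs, arXiv:1907.11658.
\bibitem{Du} I. M. Duursma, Majority coset decoding, IEEE Trans. Inform. Theory 39 (1993) 1067--1070.
\bibitem{FR} G.-L. Feng, T. R. N. Rao, Decoding algebraic-geometric codes up to the designed minimum distance, IEEE Trans. Inform. Theory 39 (1993) 37--45.
\bibitem{GM1} O. Geil, S. Martin, Further improvements on the Feng-Rao bound for dual codes, arXiv:1305.1091.
\bibitem{GM2} O. Geil, S. Martin, An improvement of the Feng-Rao bound for primary codes, arXiv:1307.3107.
\bibitem{GeMa} O. Geil, R. Matsumoto, Generalized Sudan's list decoding for order domain codes, Lecture Notes in Comput. Sci. 4851 (2007) 50--59.
\bibitem{GMR} O. Geil, R. Matsumoto, D. Ruano, Feng-Rao decoding of primary codes, arXiv:1210.6722.
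\bibitem{GT} O. Geil, C. Thommesen, On the Feng-Rao bound for generalized Hamming weights, Lecture Notes in Comput. Sci. 3857 (2006) 295--306.
\bibitem{GeTh} O. Geil, C. Thomsen, List decoding of a class of affine variety codes, arXiv:1101.4999.
\bibitem{GS} V. Guruswami, M. Sudan, Improved decoding of Reed-Solomon and algebraic-geometry codes, IEEE Trans. Inform. Theory 45 (1999) 1757--1767.
\bibitem{GS2} V. Guruswami, M. Sudan, Decoding concatenated codes using soft information, Proc. IEEE Conference on Computational Complexity, 2002.
\bibitem{Je} F. G. Jeronimo, Algorithmic list decoding at capacity and optimal proximity gaps for Reed-Solomon codes, arXiv:2609.05870.
\bibitem{JST} F. G. Jeronimo, S. Srivastava, M. Tulsiani, List decoding of Tanner and expander amplified codes from distance certificates, Proc. FOCS, 2023.
\bibitem{KK} J. Y. Kim, S. Kopparty, Decoding Reed-Muller codes over product sets, Theory Comput. 13(21) (2017) 1--38.
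\bibitem{KV} R. Koetter, A. Vardy, Algebraic soft-decision decoding of Reed-Solomon codes, IEEE Trans. Inform. Theory 49 (2003) 2809--2825.
\bibitem{MRG} R. Matsumoto, D. Ruano, O. Geil, List decoding algorithm based on voting in Gr\"obner bases for general one-point AG codes, arXiv:1203.6127.
\bibitem{Pa} I. Panaccione, Attaining Sudan's decoding radius with no genus penalty for algebraic geometry codes, arXiv:2103.11188.
\bibitem{PW} R. Pellikaan, X.-W. Wu, List decoding of $q$-ary Reed-Muller codes, IEEE Trans. Inform. Theory 50 (2004) 679--682.
\bibitem{RR} R. M. Roth, G. Ruckenstein, Efficient decoding of Reed-Solomon codes beyond half the minimum distance, IEEE Trans. Inform. Theory 46 (2000) 246--257.
\bibitem{SDG} G. Salazar, D. Dunn, S. B. Graham, An improvement of the Feng-Rao bound on minimum distance, Finite Fields Appl. 12 (2006) 313--335.
\bibitem{Su} M. Sudan, Decoding of Reed Solomon codes beyond the error-correction bound, J. Complexity 13 (1997) 180--193.
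\end{thebibliography}

\end{document}
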